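\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\D}{\mathscr D}
\newcommand{\X}{\mathcal X}
\newcommand{\Hn}{\mathcal H}

\begin{document}
\title{Large crystals on a table: limit shape and gravity-induced facets for arbitrary surface tensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study minimizers of the sessile drop energy under gravity for an arbitrary convex surface tension. In every dimension, large minimizers approach a prism whose base is an explicit Minkowski integral of the horizontal slices of the Wulff shape. We then address the question of whether gravity creates facets. For strictly convex Wulff shapes we give a necessary and sufficient integral condition. For polyhedral Wulff shapes in $\R^3$ we show that gravity also creates exactly flat \emph{non-horizontal} facets in directions where the Wulff shape has none. Generically this happens whenever the shape without gravity is not a pyramid.
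\end{abstract}

\section{Introduction}

This paper concerns the equilibrium shape of a heavy crystal resting on a horizontal table. Let $N\ge3$ and $n=N-1$. Write points as $(x,t)\in\R^n\times\R$ and let $H=\{t>0\}$. We minimize
\[
\F(E)=\int_{\partial^*E\cap H}f(\nu_E)\,d\Hn^n+\omega\,\Hn^n(\partial^*E\cap\partial H)+\int_Et
\]
among sets of finite perimeter $E\subset H$ with $|E|=m$. The surface tension $f$ is the support function of a convex body $K$ containing the origin in its interior, the Wulff shape. The contact coefficient satisfies $-f(e_N)<\omega<f(-e_N)$. Without gravity the minimizer is a dilated copy of the Winterbottom shape $K\cap\{t>-\omega\}$ \cite{W}.

For isotropic tension the problem is classical; see \cite{G,GT,Finn}. In the plane, Avron, Taylor and Zia \cite{ATZ} reduced the anisotropic problem to quadrature, and more general potentials are treated in \cite{Mc,I}. In higher dimensions Baer \cite{B} proved existence, convexity and, for smooth tensions, uniqueness. His method is symmetrization, and it requires the horizontal slices of $K$ to be homothetic. The slices of the minimizer are then homothetic too.

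For general $K$, the available results on the shape concern small mass. Figalli and Maggi \cite{FM} showed that small minimizers in an external potential are close to $K$. Figalli and Zhang \cite{FZ} showed that if $K$ is a polytope, they are polytopes with the same facet normals. The large mass theory for coercive convex potentials \cite{BDG} does not apply to gravity, which gives no horizontal confinement.

The study \cite{ATZ} was motivated by experiments on helium crystals, where one wants to know whether an observed facet belongs to $K$ or is an effect of weight. It found that the top of a large crystal may be a corrugated facet or a curved surface. Taylor \cite{T} then took up the question \emph{Is there gravity-induced facetting of crystals?} We know of no earlier criterion for a general strictly convex $K$. Nor do we know of a proof that a minimizer can have a non-horizontal facet which is absent from $K$.

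We prove the following, for all minimizers and without any symmetry assumption.
\begin{itemize}
\item Minimizers exist for every tension. As $m\to\infty$ their thickness tends to $\sqrt{2(f(e_N)+\omega)}$, and their footprint approaches a dilate of
\[
L=\int_{-\omega}^{f(e_N)}\frac{K_z}{\sqrt{2(f(e_N)-z)}}\,dz ,
\]
where $K_z$ is the slice of $K$ at height $z$.
\item If $K$ is strictly convex, the only possible facet is a flat top. It occurs for some volume if and only if an explicit integral converges.
\item If $K\subset\R^3$ is a polytope, gravity turns edges of $K$ into facets of length comparable to $\sqrt m$. For example, a large cube with cut corners acquires vertical $(110)$ facets.
\end{itemize}
We do not settle whether minimizers are convex or unique for general $f$, nor Almgren's question on convex potentials (see \cite{Mc,BDG}). Our arguments use neither property.

The mechanism behind the last result is as follows. Along a straight side of $L$, the rim of the crystal is nearly a cylinder whose cross-section follows the silhouette of $K$. An edge of $K$ in that silhouette is swept into a plane strip. The main work is to show that the strip is exactly flat at finite volume, since no regularity theory is available for crystalline tensions. We do this with calibrations that depend only on height. They extend the first integral of the planar problem in \cite{ATZ}; for calibrations of crystalline facets see also \cite{BNP}.

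\subsection*{Outline of the paper}
Section 2 contains notation and comparison tools, and Section 3 states the results. Section 4 gives existence and a Lagrange multiplier. Sections 5, 6 and 7 treat the limit shape, the flat top and the oblique facets.

\section{Preliminaries and notation}

Sets are identified up to null sets. We write $E_t=\{x:(x,t)\in E\}$, and $E^{(0)}$, $E^{(1)}$ for the points of density $0$ and $1$. We use the standard facts on slices, unions and intersections of sets of finite perimeter from \cite{M}. Constants $c,C>0$ do not depend on $m$ or on the minimizer.

For a convex body $M\subset\R^n$ with support function $h_M$, put $P_M(D)=\int_{\partial^*D}h_M(\nu_D)$. This is Minkowski linear in $M$ and unchanged when $M$ is translated. The Wulff inequality says that
\[
\operatorname{def}_M(D):=P_M(D)-n|M|^{1/n}|D|^{(n-1)/n}\ge0 .
\]
By \cite{FMP}, if $|rM|=|D|\in(0,\infty)$, there is $x_0$ with
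\begin{equation}\label{fmp}
|D\triangle(x_0+rM)|\le C(M)\,|D|\,\big(\operatorname{def}_M(D)/|D|^{(n-1)/n}\big)^{1/2}.
\end{equation}

By the divergence theorem, translating $K$ by a vector $v$ has the same effect on $\F$ as adding $v_N$ to $\omega$. A shear $(x,t)\mapsto(x+tv',t)$, applied to both $E$ and $K$, preserves energy and volume. Neither operation affects the results below. So from now on
\begin{equation}\label{norm}
\omega=0,\qquad B_{r_0}(0)\subset K\subset\{t\le\sigma\},\qquad \sigma e_N\in K,
\end{equation}
where $r_0>0$ and $\sigma$ is the original value of $f(e_N)+\omega$. Write $\F=\F_s+\F_p$ with $\F_p(E)=\int_Et$, and set
\[
T=\sqrt{2\sigma},\qquad \zeta(t)=\sigma-\tfrac12(T-t)_+^2,\qquad L=\int_0^TK_{\zeta(t)}\,dt,\qquad m=TR^n|L| .
\]
Here $L$ is defined by integrating support functions, and the last equation defines $R$.

A \emph{calibration} is a map $t\mapsto\Xi(t)=(\xi(t),z(t))\in K$ with $\xi$ Borel and $z$ Lipschitz. The \emph{excess} of $F$ in a set $U$ is
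\[
\X(F;U)=\int_{\partial^*F\cap U\cap H}\big(f(\nu_F)-\Xi\cdot\nu_F\big)\,d\Hn^n\ \ge0 .
\]

\begin{lem}\label{cal}
Let $E\subset H$ have finite perimeter and let $G\subset H$ have locally finite perimeter. Put $A=E\setminus G$ in \eqref{cut} and $A=G\setminus E$ in \eqref{fill}. Suppose that $A$ is bounded, and that either $z(0)=0$ or $A$ has positive distance from $\partial H$. Then
\begin{align}
\F(E\cap G)-\F(E)+\X(E;G^{(0)})&\le\X(G;E^{(1)})-\int_A(z'+t),\label{cut}\\
\F(E\cup G)-\F(E)+\X(E;G^{(1)})&\le\X(G;E^{(0)})+\int_A(z'+t).\label{fill}
\end{align}
\end{lem}
\begin{proof}
We have $\int_{\partial^*A\cap H}\Xi\cdot\nu_A=\int_Az'$, because the horizontal part of $\Xi$ has zero flux through the boundary of each slice. Hence the difference of the energies equals the difference of the total excesses plus $\mp\int_A(z'+t)$. Now use the description of $\partial^*(E\cap G)$ and $\partial^*(E\cup G)$ in \cite[Theorem 16.3]{M}, and the sign of the integrand of $\X$.
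\end{proof}

If $z\in[0,\sigma]$ then $f(\nu)\ge h_{K_z}(\nu')+z\nu_N$ for $\nu=(\nu',\nu_N)$. By the coarea formula, for an open interval $I\subset(0,\infty)$ and $z:I\to[0,\sigma]$,
\begin{equation}\label{slice}
\int_{\partial^*F\cap\{t\in I\}}\big(f(\nu_F)-z(t)(\nu_F)_N\big)\ge\int_IP_{K_{z(t)}}(F_t)\,dt .
\end{equation}
The next lemma gives sets for which this is sharp.

\begin{lem}\label{rim}
Let $0<\theta\le1$, $0\le s_1<s_2\le T$ and $\mu\ge s_2$. Let $D\subset\R^n$ be a convex body. Put $s=\mu-t$, $z(t)=\sigma-\theta s^2/2$ and $K^s=K_{\sigma-\theta s^2/2}$. For $s_1<s<s_2$ define
\[
G_t=D+\frac{K^s}{\theta s}+\int_{s_1}^s\frac{K^r}{\theta r^2}\,dr ,
\]
assuming that the integral converges. These are the slices of a convex set $G$, and $G$ gives equality in \eqref{slice} on $I=(\mu-s_2,\mu-s_1)$.
\end{lem}
\begin{proof}
Fix a unit vector $u\in\R^n$. The function $k(z)=h_{K_z}(u)$ is concave, and differentiation gives $\partial_th_{G_t}(u)=k'(z(t))$. As $z$ is increasing, $h_{G_t}(u)$ is concave in $t$, so $G$ is convex. If $(u,-p)$ is normal to $G$ at height $t$, then $p$ is a supergradient of $k$ at $z(t)$. Thus $f(u,-p)=\max_z(k(z)-pz)=k(z(t))-pz(t)$, which is the required equality.
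\end{proof}

\section{Statement of main results}

\begin{thm}[Limit shape]\label{shape}
A minimizer exists for every $m>0$, and all minimizers are bounded. For large $m$, every minimizer $E$ satisfies
\[
\big|\F(E)-Tm-n|L|R^{n-1}\big|\le CR^{n-5/4},
\]
and there is $x_0\in\R^n$ such that
\[
\big|E\triangle\big((x_0+RL)\times(0,T)\big)\big|\le CR^{-1/8}\,m .
\]
\end{thm}

For isotropic tension with contact angle $\vartheta$, this gives the familiar thickness $2\sin(\vartheta/2)$ of a puddle \cite{dG} and the line tension $\frac43(1-\cos^3(\vartheta/2))$. In the setting of \cite{B}, $L$ is homothetic to the slices of $K$. In general it need not be homothetic to any of them.

\begin{defin}
A set $E$ has a \emph{facet} with normal $\nu$ if, in some ball contained in $H$, it coincides with a half-space with outer normal $\nu$ whose boundary meets the ball. The facet is \emph{induced} if the face of $K$ with normal $\nu$ has dimension less than $n$.
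\end{defin}

\begin{thm}[Flat tops]\label{top}
Suppose that $K$ has a single highest point, and consider the condition
\begin{equation}\label{crit}
\int_0^\sigma\frac{\operatorname{diam}K_{\sigma-s}}{s^{3/2}}\,ds<\infty .
\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{crit} fails, no minimizer of any volume has a facet with normal $\nu$ for which the face of $K$ is a point. In particular there is no facet with normal $e_N$.
\item[(ii)] If \eqref{crit} holds and $m$ is large, every minimizer has a flat top of area at least $(1-CR^{-1/8})m/T$.
\end{enumerate}
If $K$ is strictly convex, a flat top is the only facet that a minimizer can have.
\end{thm}

Condition \eqref{crit} plays the role of the dead core conditions for quasilinear equations \cite{V}. For $f=|\cdot|_q$ with $1<q<\infty$, it holds exactly when $q>2$. So gravity can create a facet even when $K$ is strictly convex and $C^1$.

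Now let $N=3$ and let $K$ be a polytope. For a unit vector $e\in\R^2$, the function $\varrho(z)=h_{K_z}(e)$ is concave and piecewise affine on $[0,\sigma]$. Let $0=z_0<\dots<z_k=\sigma$ be its break points, and let $p_j$ be its slope on $(z_{j-1},z_j)$. The face $\Gamma_j$ of $K$ with normal $(e,-p_j)$ is an edge or a facet.

\begin{thm}[Oblique facets]\label{oblique}
Suppose that $\Gamma_i$ is a facet. For all large $m$, every minimizer has the following properties.
\begin{enumerate}
\item[(a)] If $\Gamma_1,\dots,\Gamma_{i-1}$ are edges, it has an induced facet with normal $(e,-p_j)$ for every $j<i$.
\item[(b)] If $\Gamma_{i+1},\dots,\Gamma_k$ are edges and $K$ has a single highest point, it has an induced facet with normal $(e,-p_j)$ for every $j>i$.
\end{enumerate}
Each of these facets contains a rectangle with sides $c\sqrt m$ and $c$.
\end{thm}

\begin{cor}\label{generic}
Let $K\subset\R^3$ be a polytope with a single highest point, and suppose that no two facet normals have horizontal parts pointing in the same direction. If the Winterbottom shape is not a pyramid with apex at that point, then every minimizer of large volume has a non-horizontal induced facet.
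\end{cor}

Indeed, some facet meeting $H$ misses the highest point, and (b) applies in the direction of its normal. The two assumptions on $K$ hold for a generic choice of facet normals.

\begin{exa}
We use the original coordinates. The truncated cube $\{|\xi|_\infty\le1,\ |\xi|_1\le3-\varepsilon\}$, with $0<\varepsilon<1$ and $\omega=0$, acquires vertical facets with normals $(\pm1,\pm1,0)$. The truncated octahedron $\{|\xi|_\infty\le2,\ |\xi|_1\le3\}$, with $1<\omega<2$, acquires facets with normals $(\pm1,0,-1)$ and $(0,\pm1,-1)$. Both claims follow from (a).
\end{exa}

\section{Existence and the Lagrange multiplier}

\begin{lem}\label{exist}
For every $m>0$ there is a minimizer, and every minimizer is bounded.
\end{lem}
\begin{proof}
Minimize $\F(E)+\Lambda\big||E|-m\big|$ among subsets of $H\cap\{|x|<\rho\}$, where $\Lambda$ is large in terms of $m$ and $\rho$ is large. A minimizer exists by the direct method, and its volume lies between $m/2$ and $2m$.

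Compare it with $E\setminus B_r(p)$ and use the isoperimetric inequality in the half-space. The usual differential inequality gives $|E\cap B_r(p)|\ge c'r^N$ for $p$ in the support of $E$ and small $r$, uniformly in $\rho$. So $E$ is covered by a bounded number of unit balls. Groups of balls with disjoint horizontal projections can be translated horizontally and independently. Hence $E$ can be moved into a cylinder whose radius does not depend on $\rho$, and the minimum is constant for large $\rho$. By truncation of competitors, it is the minimum over all subsets of $H$.

Dilating a minimizer to volume $m$ raises $\F$ by at most $C\,\F(E)\big||E|-m\big|/m$. Thus $|E|=m$ if $\Lambda$ is large. The penalized and constrained problems therefore have the same minimizers, and these are bounded by the density estimate.
\end{proof}

For a minimizer $E$, set
\[
\lambda=\frac{n\F(E)+2\F_p(E)}{Nm}.
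\]

\begin{lem}\label{mult}
If $E,F\subset\{0<t\le h\}$ and $|E\triangle F|\le m/2$, then
\begin{equation}\label{lm}
\F(F)-\F(E)\ge\lambda(|F|-|E|)-C\Big(h+\frac{\F(E)}m\Big)\frac{|E\triangle F|^2}m .
\end{equation}
Moreover $E\subset\{t\le\lambda\}$.
\end{lem}
\begin{proof}
Write $|F|=(1+\epsilon)m$ and $r=(1+\epsilon)^{-1/N}$. Comparing $E$ with $rF$ gives
\[
\F(F)\ge r^{-n}\F(E)+(1-r^2)\F_p(F).
\]
Expand in $\epsilon$ and use $|\F_p(F)-\F_p(E)|\le h|E\triangle F|$. This proves \eqref{lm}.

Suppose that the essential height of $E$ exceeds $\lambda$. Take $h'>\lambda$ just below it, and apply \eqref{cut} with $G=\{0<t<h'\}$ and $\Xi\equiv\sigma e_N$. We get $\F(E\cap G)-\F(E)\le-h'|E\setminus G|$. This contradicts \eqref{lm} when $|E\setminus G|$ is small and positive.
\end{proof}

We shall use this \emph{sliding argument} repeatedly. A set $A$ of small positive volume cannot be removed with an energy gain of at least $\mu|A|$, for fixed $\mu>\lambda$. Nor can it be added at a cost of at most $\mu|A|$, for fixed $\mu<\lambda$.

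\section{The limit shape}

Put $\Psi_t(\nu)=f(\nu)-\zeta(t)\nu_N$. Since $\zeta(0)=0$ and $\zeta'=(T-t)_+$, the divergence theorem gives
\[
\F(E)=T|E|+\D(E),\qquad \D(E):=\int_{\partial^*E\cap H}\Psi_t(\nu_E)+\int_E(t-T)_+ .
\]
By \eqref{norm},
\begin{equation}\label{psi}
\Psi_t(\nu)\ge c(T-t)_+^2|\nu|,\qquad \Psi_t(\nu)\ge r_0(\nu_N)_-,\qquad \Psi_t(\nu)\ge(\sigma-\zeta(t))\nu_N .
\end{equation}

\begin{proof}[Proof of Theorem \ref{shape}]
\emph{Step 1: upper bound.} Use Lemma \ref{rim} with $\theta=1$, $\mu=s_2=T$, $s_1=R^{-1/2}$ and $D=\rho L$. Continue the resulting set by a vertical cylinder up to height $T$, and call it $G$. Its slices lie between $\rho L$ and $(\rho+CR^{1/2})L$, so $|G|=m$ for some $\rho\le R$.

The top of $G$ does not contribute to $\D$, and the vertical part contributes at most $CR^{n-3/2}$. Mixed volumes are monotone, and $\int_0^TP_{K_{\zeta(t)}}(L)\,dt=P_L(L)=n|L|$. Hence every minimizer satisfies
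\begin{equation}\label{upper}
\D(E)\le\D(G)\le n|L|R^{n-1}+CR^{n-3/2}.
\end{equation}

\emph{Step 2: the slices nearly agree.} By \eqref{psi} and \eqref{upper} there is a slice $D=E_{t_*}$, with $t_*<T/2$, such that $P(D)\le CR^{n-1}$. Let $\delta=R^{-1/4}$. Counting crossings of $\partial^*E$ on vertical lines and using \eqref{psi}, we find
\begin{equation}\label{vert}
|E_t\setminus D|\le CR^{n-1}\ \text{ for a.e. }t>0,\qquad |E_t\triangle D|\le C\delta^{-2}R^{n-1}\ \text{ for a.e. }t<T-\delta .
\end{equation}
In particular $|D|\le CR^n$. Also $|E\cap\{t>T+\delta\}|\le CR^{n-1}/\delta$. Therefore
\begin{equation}\label{prism}
|E\triangle(D\times(0,T))|\le CR^{n-1/4},\qquad \big||D|-R^n|L|\big|\le CR^{n-1/4}.
\end{equation}

\emph{Step 3: lower bound.} Let $w$ and $w_t$ be the mollifications of $1_D$ and $1_{E_t}$ at scale $\ell=R^{3/4}$. Then $\|\nabla w\|_1\le CR^{n-1}$ and $\|w-1_D\|_1\le CR^{n-1/4}$. For $t<T-\delta$,
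\[
\|\nabla w-\nabla w_t\|_1\le C|E_t\triangle D|/\ell\le CR^{n-5/4}.
\]
Jensen's inequality gives $\int h_{K_{\zeta(t)}}(-\nabla w_t)\le P_{K_{\zeta(t)}}(E_t)$. Integrate in $t$ and use \eqref{slice}. With $D_\tau=\{w>\tau\}$, the coarea formula yields
\[
\int_0^1P_L(D_\tau)\,d\tau=\int h_L(-\nabla w)\le\D(E)+CR^{n-5/4}.
\]
On the other hand, $\int_0^1|D_\tau\triangle D|\,d\tau=\|w-1_D\|_1\le CR^{n-1/4}$. By \eqref{prism} and the inequality $a^{(n-1)/n}\ge1-|a-1|$,
\[
n|L|R^{n-1}+\int_0^1\operatorname{def}_L(D_\tau)\,d\tau\le\D(E)+CR^{n-5/4}.
\]
With \eqref{upper}, this proves the energy estimate. It also gives a level $\tau$ with $\operatorname{def}_L(D_\tau)\le CR^{n-5/4}$ and $|D_\tau\triangle D|\le CR^{n-1/4}$. Now \eqref{fmp} and \eqref{prism} finish the proof.
\end{proof}

\begin{lem}\label{facts}
As $m\to\infty$ we have $\lambda\to T$ and $\lambda\le T+C/R$. There are $r_1,c_1>0$ such that, for large $m$, $r\le r_1$ and $p\in\{0\le t\le T\}$,
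\begin{equation}\label{dens}
|H\cap B_r(p)\setminus E|\le c_1r^N\quad\Longrightarrow\quad H\cap B_{r/2}(p)\subset E .
\end{equation}
\end{lem}
\begin{proof}
Since $\F(E)/m\to T$, both $\lambda$ and the height of $E$ stay bounded. Theorem \ref{shape} then gives $\F_p(E)/m\to T/2$, so $\lambda\to T$. From now on the coefficient in \eqref{lm} is uniform. Comparison with $E\cup(H\cap B_r(p))$ gives \eqref{dens} by the standard density argument \cite[Theorem 21.11]{M}.

For $r>1$ let $E^r=\{(rx,t):(x,t)\in E\}$. By \eqref{psi}, $\Psi_t(0,\nu_N)\le C\Psi_t(\nu)$. Hence $\Psi_t(\nu',r\nu_N)\le(1+C(r-1))\Psi_t(\nu)$, and $\D(E^r)\le(1+C(r-1))\D(E)$ for $r\le2$. Apply \eqref{lm} to $E^r$, divide by $r-1$ and let $r\downarrow1$. We obtain $(\lambda-T)nm\le C\D(E)\le CR^{n-1}$.
\end{proof}

\section{Flat tops}

In this section $\sigma e_N$ is the only highest point of $K$.

\begin{lem}\label{cap}
Assume \eqref{crit}. There is $\rho_0$ such that, for large $m$,
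\[
E\supset B_{\rho_0}(x)\times(T/8,7T/8)\quad\Longrightarrow\quad E\supset B_1(x)\times(T/8,\lambda).
\]
\end{lem}
\begin{proof}
We first note a fact about convex bodies $M=M_0+rM_1$ in $\R^n$:
\begin{equation}\label{summand}
P_{M_1}(M)\le P_{M_1}(F)+\frac nr|M\setminus F|\qquad\text{for }F\subset M .
\end{equation}
Indeed, for $U=a+rM_1$ the field $(x-a)/r$ shows that $P_{M_1}(F\cup U)\le P_{M_1}(F)+\frac nr|U\setminus F|$. Add such sets one at a time, with $a$ dense in $M_0$, and use lower semicontinuity.

Let $G^\mu$ be the set of Lemma \ref{rim} with $\theta=1/N$, $s_1=0$, $s_2=T/2$ and $D=\overline{B_1(x)}$. The integral converges by \eqref{crit}. By convexity of $K$, $K^r\supset\frac12K^s$ for $s\le r\le T/2$, so $K^s/s$ is bounded as well. Thus the slices of $G^\mu$ lie in a ball $B_{\rho_0-1}(x)$, with $\rho_0$ fixed.

Let $3T/4\le\mu\le\lambda$ and $F=G^\mu\cap E$. By hypothesis $F$ agrees with $G^\mu$ near its base. On the top of $G^\mu$ we have $f(\nu)-z\nu_N=0$. Apply the divergence theorem to $z(t)e_N$, where $z'=\theta s$. Then use \eqref{slice}, Lemma \ref{rim}, and \eqref{summand} with $r=1/(\theta s)$. This gives
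\[
\F_s(G^\mu)-\F_s(F)\le\int_{G^\mu\setminus E}(\theta s+n\theta s)=\int_{G^\mu\setminus E}(\mu-t).
\]
By submodularity of the perimeter, $\F(E\cup G^\mu)-\F(E)\le\mu|G^\mu\setminus E|$. We have $G^{3T/4}\subset E$. Raising $\mu$, the sliding argument shows that $G^\mu\subset E$ for all $\mu\in[3T/4,\lambda]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
By Theorem \ref{shape}, Chebyshev's inequality and \eqref{dens}, the hypothesis of Lemma \ref{cap} holds for all $x\in x_0+RL$ outside a set of measure $CR^{n-1/8}$. Since $E\subset\{t\le\lambda\}$, this proves (ii).

Next, let $E$ have a facet whose normal $\nu$ exposes a single point of $K$. Then $f$ is differentiable at $\nu$. A normal perturbation $\epsilon\varphi$ of the facet changes $\F_s$ by $o(\epsilon)$. So \eqref{lm} gives $\int(t-\lambda)\varphi=0$ for every test function $\varphi$. The facet therefore lies in $\{t=\lambda\}$, and $\nu=e_N$. This proves the last assertion. For (i) it remains to show that $E$ stays strictly below height $\lambda$ when \eqref{crit} fails.

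In that case $\int_0\varrho(\sigma-s)s^{-3/2}ds=\infty$ for $\varrho(z)=h_{K_z}(e)$ and one of the vectors $e=\pm e_j$. Choose $s_0<\min\{\lambda,T\}$ so that $k(r)=\varrho(\sigma-r^2/2)$ is nondecreasing on $[0,s_0]$. Put $U(s)=\int_s^{s_0}k'(r)r^{-1}dr$. By Fubini's theorem, $U(0+)\ge\int_0^{s_0}k(r)r^{-2}dr=\infty$.

For $\mu>\lambda$ close to $\lambda$ and $a\ge a_0:=1+\sup_Ex\cdot e$, let
\[
G_a=\{0<t\le\mu-s_0\}\cup\{\mu-s_0<t<\mu,\ x\cdot e<a-U(\mu-t)\}.
\]
On $(\mu-s_0,\mu)$ take $z(t)=\sigma-(\mu-t)^2/2$, and let $\xi(t)$ maximize $\xi\cdot e$ on $K_{z(t)}$. The curved part of $\partial G_a$ has normal $(e,-\varrho'(z))$, so its excess vanishes. The flat part avoids $\overline E$. Thus \eqref{cut} gives $\F(E\cap G_a)-\F(E)\le-\mu|E\setminus G_a|$.

Since $E\subset G_a$ for large $a$, sliding gives $E\subset G_{a_0}$. So $U(\mu-t)\le1+\operatorname{diam}E$ at the points of $E$ above height $\mu-s_0$. Hence $t\le\mu-s_*$ on $E$, with $s_*>0$ independent of $\mu$. Let $\mu\downarrow\lambda$.
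\end{proof}

\section{Oblique facets}

We now prove Theorem \ref{oblique}. Use coordinates $(x,y,t)$ with $e=e_1$, and write $p=p_i$. Let $\Xi^*(z)=(\varrho(z),\eta(z),z)$ be the midpoint of the face of $K_z$ with normal $e$. It runs along the edges among the $\Gamma_j$. For $z_{i-1}<z<z_i$ it lies in the relative interior of $\Gamma_i$.

For $\Xi$ in a compact subset of that relative interior,
\begin{equation}\label{stiff}
c\,g(\nu)\le f(\nu)-\Xi\cdot\nu\le C\,g(\nu),\qquad g(\nu):=(\nu_1)_-+|\nu_2|+|p\nu_1+\nu_3| .
\end{equation}
The lower bound holds because $\Xi-ce_1$, $\Xi\pm ce_2$ and $\Xi\pm c(p,0,1)$ belong to $K$. The upper bound holds because $\nu=(\nu_1)_+(1,0,-p)+O(g(\nu))$.

Fix a compact interval $J$ with $\zeta(J)\subset(z_{i-1},z_i)$, and put $w=1_J/|J|$. For $\mu$ near $T$ define
\[
\kappa_\mu=\frac{\mu^2}2-\sigma,\qquad \zeta_\mu(t)=\mu t-\frac{t^2}2-\kappa_\mu\int_0^tw\qquad(0\le t\le\mu).
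\]
This function increases strictly from $0$ to $\sigma$, and $\zeta_\mu(J)$ stays in a compact subset of $(z_{i-1},z_i)$. Let $X_\mu$ solve $X_\mu'=\varrho'(\zeta_\mu)$, with $X_\mu(t)=pt$ on $J$. Extend $\zeta_\mu$ and $X_\mu$ by constants for $t>\mu$. Below height $\mu$, the boundary of $\{x<a+X_\mu(t)\}$ has zero excess for the calibration $\Xi^*(\zeta_\mu(t))$.

Let $E$ be a minimizer with $m$ large, and let $\lambda\le\mu\le\lambda+1/R$. Then $\kappa_\mu\le C/R$ by Lemma \ref{facts}. Put $A=E\cap\{x>a+X_\mu(t)\}$. If $|A|\le m/2$, then \eqref{cut} and \eqref{lm} give
\begin{equation}\label{main}
\X\big(E;\{x>a+X_\mu\}\big)+(\mu-\lambda)|A|\le\kappa_\mu\int_Aw+\frac{C|A|^2}m .
\end{equation}

\medskip\noindent\emph{Step 1: $E$ touches an outer cylinder on a large set.}
Take $\mu>\lambda$, and let $a$ be just below $b:=\operatorname{ess\,sup}_E(x-X_\mu)$. The last term of \eqref{main} is then smaller than $(\mu-\lambda)|A|$. Hence $\int_Aw>0$ for all such $a$. So $b$ is the essential supremum of $x-pt$ on $E\cap\{t\in J\}$, and it does not depend on $\mu$. Letting $\mu\downarrow\lambda$ we obtain
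\begin{equation}\label{outer}
E\subset\{x\le b+X_\lambda(t)\}.
\end{equation}

Keep $\mu>\lambda$ fixed. On the strip $S=\R\times\operatorname{int}J$, let $u_a(y,t)$ be the length of the section of $A$ by the line parallel to $e_1$ through $(0,y,t)$. The vectors $e_2$ and $(p,0,1)$ are tangent to the cutting plane. Therefore \eqref{stiff} and \eqref{main} give
\begin{equation}\label{bv}
|Du_a|(S)\le\frac CR\int_Su_a,\qquad u_a\not\equiv0 .
\end{equation}
Since $u_a$ has bounded support,
\[
\int_Su_a^2\le\int_J\sup_yu_a\,dt\int_\R\sup_tu_a\,dy\le|Du_a|(S)\Big(|Du_a|(S)+\frac1{|J|}\int_Su_a\Big)\le\frac CR\Big(\int_Su_a\Big)^2 .
\]
By the Cauchy--Schwarz inequality, $|\{u_a>0\}|\ge cR$.

Almost every line parallel to $e_1$ meets $E$ in finitely many intervals. Let $\mathcal T\subset S$ be the set of $(y,t)$ for which the last interval ends at $x=b+pt$. As $a\uparrow b$, the sets $\{u_a>0\}$ decrease to $\mathcal T$, and $u_a/(b-a)\to1_{\mathcal T}$ boundedly. Also $|\mathcal T|\le\Hn^2(\partial^*E\cap\{t\in J\})\le CR$ by \eqref{psi} and \eqref{upper}. Passing to the limit in \eqref{bv}, we conclude that
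\begin{equation}\label{contact}
|\mathcal T|\ge cR,\qquad P(\mathcal T;S)\le C .
\end{equation}

\medskip\noindent\emph{Step 2: a long window with small excess.}
In this step and the next, $\X$ refers to $\Xi=\Xi^*(\zeta_\lambda)$ unless stated otherwise. Let $d$ be a constant, to be fixed in Step 3. Apply \eqref{main} with $\mu=\lambda$ and $a=b-d$. The set $A$ lies in a vertical slab of bounded width. The slice $D$ of \eqref{vert} has area at most $CP(D)\le CR$ in that slab, so $|A|\le CR$. Since $m$ is comparable to $R^2$,
\[
\X\big(E;\{x>b-d+X_\lambda\}\big)\le C .
\]

Let $\varepsilon>0$ be small, depending on $d$ but not on $m$. Cut the $y$-axis into at most $C/\varepsilon$ open intervals $I$, each satisfying
\begin{equation}\label{small}
\X\big(E;\{y\in I,\ x>b-d+X_\lambda\}\big)+P(\mathcal T;I\times\operatorname{int}J)\le\varepsilon .
\end{equation}
By \eqref{contact}, one of them has $|\mathcal T\cap(I\times J)|\ge c\varepsilon R$. Fix this $I$.

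There are sets $I_0\subset I$ and $J_0\subset J$, of measure at most $\varepsilon$, such that $1_{\mathcal T}$ is constant on each segment $\{y\}\times J$ with $y\notin I_0$ and on each segment $I\times\{t\}$ with $t\notin J_0$. By Fubini's theorem these constants agree almost everywhere, and for large $m$ they must equal $1$. Thus
\begin{equation}\label{prod}
(I\times J)\setminus\mathcal T\subset I_0\times J_0,\qquad |I|\ge c\varepsilon R .
\end{equation}
Below we shorten $I$ several times by a bounded amount at both ends, without renaming it.

Let $\mathcal U=\{y\in I,\ b-d<x-X_\lambda(t)<b\}$. A line over $\mathcal T$ that meets $\mathcal U\setminus E$ must afterwards enter $E$, at a point where $\nu_1<0$. Hence \eqref{stiff}, \eqref{small} and \eqref{prod} give
\begin{equation}\label{band}
|\mathcal U\cap\{t\in J\}\setminus E|\le C\varepsilon .
\end{equation}

\medskip\noindent\emph{Step 3: a wall inside $E$.}
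Fix $T'<T''<T$ with $T'>\max\{7T/8,\max J\}$. Put $\rho=\rho_0+|p|T+2$, where $\rho_0$ is given by Lemma \ref{cap} in case (b) and is $0$ in case (a). That lemma applies in case (b), since there $\operatorname{diam}K_{\sigma-s}\le Cs$.

For $0<t<T''$, let $v_-(t)$ and $v_+(t)$ be the positive multiples of $-r_0e_3-\Xi(t)$ and $\sigma e_3-\Xi(t)$ with vertical components $-1$ and $+1$. These fields are bounded and divergence free. Since $-r_0e_3$ and $\sigma e_3$ lie in $K$,
\begin{equation}\label{exit}
f(\nu)-\Xi\cdot\nu\ge c\,(\nu\cdot v_\pm)_+ .
\end{equation}
Along their integral curves, $x$ and $y$ vary by at most a constant $C_0$ that does not depend on $d$. Fix $d$ so that $d/2>\rho+C_0+\sup|X_\lambda|$ for all large $m$. After shortening $I$, every integral curve through
\[
\Pi=\{|x-b+d/2|<\rho,\ y\in I,\ 0<t<T''\}
\]
stays in $\mathcal U$.

Consider a point of $\Pi\setminus E$ below the band $\{t\in J\}$, and its $v_-$ curve. Either the curve misses $E$ throughout the band, or it leaves $E$ on the way down. By \eqref{band}, \eqref{exit} and \eqref{small}, such curves have horizontal cross-section at most $C\varepsilon$. Points above the band are treated in the same way with $v_+$. Hence $|\Pi\setminus E|\le C\varepsilon$. If $\varepsilon$ is small, \eqref{dens} gives, after shortening $I$,
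\begin{equation}\label{wall}
E\supset\{|x-b+d/2|<\rho-1,\ y\in I,\ 0<t<T'\}.
\end{equation}
In case (b), Lemma \ref{cap} gives in addition
\begin{equation}\label{wall2}
E\supset\{|x-b+d/2|<1,\ y\in I,\ 0<t<\lambda\}.
\end{equation}

\medskip\noindent\emph{Step 4: the facet parallel to $\Gamma_i$ is exactly flat.}
For $|J|/8\le r\le|J|/4$, let $I^r$ and $J^r$ be the open intervals obtained from $I$ and $J$ by removing length $r$ at each end. Set
\[
Q_r=\{y\in I^r,\ t\in J^r,\ b-d/2<x-pt<b\},\qquad \beta(r)=\int_{\partial^*E\cap Q_r}g(\nu_E).
\]
Then $\beta$ is nonincreasing, and $\beta\le C\varepsilon$ by \eqref{stiff} and \eqref{small}.

Apply \eqref{fill} to $Q_r$, with a constant calibration in the relative interior of $\Gamma_i$. The front face of $Q_r$ has zero excess, and the back face lies in $E^{(1)}$ by \eqref{wall}. The added volume is at most $C\varepsilon$ and lies at heights $t\le\lambda-c$, so the error term in \eqref{lm} is absorbed. We obtain
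\begin{equation}\label{side}
\beta(r)\le C\,\Hn^2(Z_r),
\end{equation}
where $Z_r$ is the part of the four side walls lying in $E^{(0)}$.

Each side wall is a rectangle in the coordinates $(x-pt,s)$, where $s$ is $y$ or $t$. Slice $E$ by the plane of the wall, and integrate over the boundary of the slice, within the wall, the two terms of $g$ that correspond to these coordinates. Let $\gamma(r)$ be the sum over the four walls. By the coarea formula, $\gamma\le-C\beta'$ almost everywhere.

By \eqref{prod}, the front edges of all four walls lie over $\mathcal T$, except for $r$ in a set of measure at most $4\varepsilon$. For the remaining $r$, almost every segment parallel to $e_1$ in a wall begins and ends in $E$. If it meets $Z_r$, it enters $E$ at a point with $\nu_1<0$. So the projection of $Z_r$ to the $s$-axis of each wall has length at most $C\gamma$.

If $C\gamma<|J|/2$, no segment in the $s$ direction lies entirely in $Z_r$. The other projection then has length at most $C\gamma$ as well, and $\Hn^2(Z_r)\le C\gamma^2$. Otherwise $\Hn^2(Z_r)\le C\gamma\le C\gamma^2$.

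In both cases \eqref{side} gives $\beta\le C(\beta')^2$. Thus $(\sqrt\beta)'\le-c$ wherever $\beta>0$, outside the exceptional set. As $\beta\le C\varepsilon$, this forces $\beta(|J|/4)=0$ when $\varepsilon$ is small. This is the last condition on $\varepsilon$.

In $Q_{|J|/4}$, the function $1_E$ is therefore a nonincreasing function of $x-pt$. By \eqref{prod},
\begin{equation}\label{flat}
Q_{|J|/4}\subset E .
\end{equation}
Replace $I$ by $I^{|J|/4}$, and let $t_0$ be the midpoint of $J$.

\medskip\noindent\emph{Step 5: the induced facets.}
Let $\mu<\lambda$ be close to $\lambda$. Define a height interval $\Theta$ and a function $z_\mu$ on it by
\[
\begin{array}{lll}
\text{case (a):}&\Theta=(0,t_0),&z_\mu(t)=\min\{\mu t-t^2/2,\ z_{i-1}\},\\[2pt]
\text{case (b):}&\Theta=(t_0,\mu),&z_\mu(t)=\max\{\sigma-(\mu-t)^2/2,\ z_i\}.
\end{array}
\]
Let $\tau_\mu\in\Theta$ be the height at which the two expressions agree. We use the calibration $\Xi^*(z_\mu(t))$, which satisfies $z_\mu'+t\le\mu$.

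Between $\tau_\mu$ and $t_0$ this calibration rests at the vertex shared by $\Gamma_i$ and the adjacent edge. On the rest of $\Theta$ it runs along the edges. Define Lipschitz functions $Y_\mu$ and $q_\mu$ by
\[
Y_\mu'=\varrho'(z_\mu),\qquad q_\mu'=\eta'(z_\mu),\qquad Y_\mu(\tau_\mu)=b+p\tau_\mu,\qquad q_\mu(\tau_\mu)=0 .
\]
At the vertex, the derivatives are taken along the adjacent edge.

The vector $(1,0,-p_j)$ lies in the relative interior of the normal cone of the edge $\Gamma_j$. This cone spans the plane orthogonal to $(p_j,\eta',1)$. So there is $\alpha>0$ such that, for each edge involved,
\begin{equation}\label{cone}
(1,\,a',\,-p_j-a'\eta')\ \text{ is normal to $K$ along $\Gamma_j$ whenever }|a'|\le\alpha .
\end{equation}

Let $I'$ be $I$ shortened at both ends by a large constant. Put
\[
V(y,t)=\min\big\{Y_\mu(t)-\alpha\operatorname{dist}(y-q_\mu(t),I'),\ b+pt\big\},
\]
\[
G_a=\{y\in I,\ t\in\Theta,\ b-d/2<x<V(y,t)-a\}\qquad(a\ge0).
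\]
If the constant is large enough, $G_a$ does not reach the ends of $I$. We examine the faces of $G_a$ in $H$.
\begin{itemize}
\item The graph of the first function in the minimum has zero excess by \eqref{cone}.
\item By concavity of $\varrho$, the second function is active only between $\tau_\mu$ and $t_0$. There the calibration lies in $\Gamma_i$, so this face also has zero excess.
\item The back face and the face at height $t_0$ lie in $E^{(1)}$, by \eqref{wall}, \eqref{wall2} and \eqref{flat}.
\item In case (b), the face at height $\mu$ has zero excess because $z_\mu(\mu)=\sigma$.
\end{itemize}
Consequently \eqref{fill} gives $\F(E\cup G_a)-\F(E)\le\mu|G_a\setminus E|$. The set $G_a$ is empty for large $a$, so sliding gives $G_0\subset E$.

Let $\mu\uparrow\lambda$. Below $J$ we have $\zeta_\lambda=\lambda t-t^2/2$, and above $J$ we have $\zeta_\lambda=\sigma-(\lambda-t)^2/2$. Hence $\min\{Y_\mu,b+pt\}\to b+X_\lambda$ at the heights under consideration. Combine this with \eqref{outer}. For $y$ in an interval of length at least $cR$, and for $t\in(0,t_0)$ in case (a) or $t\in(t_0,\lambda)$ in case (b),
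\[
E\cap\{x>b-d/2\}=\{b-d/2<x<b+X_\lambda(t)\}.
\]
The function $X_\lambda$ has slope $p_j$ on $\zeta_\lambda^{-1}(z_{j-1},z_j)$, and the length of this interval is bounded below. These are the asserted facets, and Theorem \ref{oblique} is proved. \qed

\end{document}
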